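\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}

\title{The exact diamond constant for matroidal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest known diamond-free families of subsets of $[n]$ were constructed by Tompkins from linear dependence over the field with four elements. They lie on three consecutive levels and have size $(2.147908\ldots+o(1))\binom{n}{\lfloor n/2\rfloor}$. We prove an upper bound with exactly this constant for every diamond-free family on three consecutive levels whose middle level is governed by a matroid. The matroid need not be representable, and the two outer levels may be chosen freely. We also obtain the corresponding LYM-type inequality.
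\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and call the collection of $k$-element subsets of $[n]$ level $k$. For a finite poset $P$, let $\La(n,P)$ be the maximum size of a family of subsets of $[n]$ with no weak copy of $P$. The study of this function goes back to Katona and Tarj\'an \cite{KT}. A copy of the \emph{diamond} $D_2$ consists of four distinct sets with $A\subset B,B'\subset C$.

Exact results are known for a number of small posets; see, for example, Methuku and Tompkins \cite{MT}. As they point out, the asymptotic value of $\La(n,D_2)$ is a central open problem. After work of Griggs, Li and Lu \cite{GLL}, Kramer, Martin and Young \cite{KMY} and others, Gr\'osz, Methuku and Tompkins \cite{GMT} bounded the coefficient of $\binom{n}{\lfloor n/2\rfloor}$ by $2.2072$. For families on three levels, Manske and Shen \cite{MS} obtained $2.1548$, and Balogh, Hu, Lidick\'y and Liu \cite{BHLL} obtained $2.15121$ using flag algebras.

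The coefficient was long expected to be $2$, in line with the conjecture of Bukh \cite{B} and of Griggs and Lu \cite{GL} that full middle levels are always asymptotically optimal. Ellis, Ivan and Leader \cite{EIL} refuted the general conjecture with a linear algebraic construction, and Tompkins \cite{T} then refuted it for the diamond. Throughout, let
\[
\Delta=\prod_{i=1}^{\infty}(1-4^{-i}),\qquad h=\frac{29}{135},\qquad\text{so that}\qquad 2+h\Delta=2.147908\ldots
\]

\begin{theorem}[Tompkins]\label{lower}
Let $k=\lfloor n/2\rfloor$. Label $[n]$ by vectors of $\mathbb F_4^k$, and take the independent $(k-1)$-sets, the dependent $k$-sets, and the $(k+1)$-sets whose rank is not $k-1$. This family is diamond-free, and for a suitable labelling it has size at least $(2+h\Delta+o(1))\binom nk$.
\end{theorem}

The same recipe gives a diamond-free family for every matroid of rank $k$. Tompkins computed its size for uniformly random vectors over each finite field and found $\mathbb F_4$ to be the best. This leaves room for improvement: one could use a non-uniform labelling, a truncation or a non-representable matroid, change the outer levels, or add some bases to the family. We show that none of these helps.

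Let $\F$ be contained in the levels $k-1,k,k+1$. For a $k$-set $S$, let $a(S)$ be the proportion of its $(k-1)$-subsets which lie in $\F$, and let $c(S)$ be the proportion of its $(k+1)$-supersets which lie in $\F$. Call $S$ \emph{missing} if $S\notin\F$, and \emph{crowded} if $S\in\F$ and $a(S)+c(S)>1$. Thus $S$ is crowded when a random maximal chain through $S$ meets $\F$ more than twice on average. We say that $\F$ is \emph{matroidal} if there is a matroid of rank $k$ on $[n]$ in which
\begin{center}
every missing set is a basis and every crowded set is dependent.
\end{center}
In particular, if the missing sets are exactly the bases of a matroid, then $\F$ is matroidal, whatever its outer levels are. Our main result is the following.

\begin{theorem}\label{main}
The maximum size of a matroidal diamond-free family of subsets of $[n]$ is
\[
\left(2+\frac{29}{135}\prod_{i=1}^{\infty}(1-4^{-i})+o(1)\right)\binom{n}{\lfloor n/2\rfloor}.
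\]
\end{theorem}

The lower bound is Theorem \ref{lower}. The upper bound comes from an LYM-type inequality, which is valid on all levels far from $0$ and $n$.

\begin{theorem}\label{lym}
For every $\varepsilon>0$ there is an $r$ such that the following holds whenever $k,n-k\ge r$. If $\F$ is a matroidal diamond-free family on the levels $k-1,k,k+1$, then
\[
\sum_{A\in\F}\frac{1}{\binom{n}{|A|}}\le 2+h\Delta+\varepsilon .
\]
\end{theorem}

The constant is transcendental, by Nesterenko's theorem on values of modular forms \cite{N}. We stress that Theorem \ref{main} does not solve the unrestricted diamond problem. We have not been able to remove the matroid hypothesis, even for three levels. The theorem shows that a family which beats Tompkins's constant must use other levels or admit no matroid separating its crowded sets from its missing sets.

There are three obstacles to a sharp bound. First, the constant is an infinite product; we obtain it from an entropy bound on the number of missing sets. (Related questions on the number of bases of a matroid are studied in \cite{PWW}.) Second, the extremal family is not unique. Near a $k$-set of rank $k-2$ one may take extra sets from the level below or from the level above, and a family may make different choices in different places. We show by a variance inequality that mixing the choices does not pay. Third, Tompkins's formula for the field of order $q$ is not maximized at $q=4$ when $q$ is allowed to be real. The proof must therefore use integrality, and it does so by counting the points of a contraction of rank $2$.

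The paper is organized as follows. In Section \ref{count} we attach a bipartite graph to each missing set and bound the LYM sum in terms of these graphs. In Section \ref{choice} we deal with the choice between the outer levels. Section \ref{matroid} contains the entropy and integrality arguments, and in the last section we prove Theorems \ref{lym} and \ref{main}.

\section{Exchange graphs and the counting lemma}\label{count}

Fix a family $\F$ as in Theorem \ref{lym} and a matroid $M$ which shows that it is matroidal. Ranks and closures refer to $M$. The notation $o(1)$ stands for a quantity which tends to $0$ as $\min(k,n-k)\to\infty$, uniformly in $\F$ and $M$. Logarithms are natural, $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. The hypotheses are preserved if we complement all sets and replace $M$ by its dual.

Let $\ell(\F)$ be the sum in Theorem \ref{lym}, let $\N$ be the collection of missing sets, and put $\nu=|\N|/\binom nk$. For a uniformly random $k$-set $S$ we have $\ell(\F)=\E[a(S)+c(S)+1_{S\in\F}]$. Hence
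\begin{equation}\label{start}
\ell(\F)-2\le \E\big[1_{S\in\F}\,(a(S)+c(S)-1)\big].
\end{equation}
If $S$, $S-v$ and $S+u$ all lie in $\F$, then $S-v+u$ is missing. So if $\nu=0$, then there are no crowded sets and $\ell(\F)\le2$. We assume from now on that $\nu>0$. Since all dependent $k$-sets lie in $\F$, the same observation shows that
\begin{equation}\label{exclusive}
S\in\F\quad\text{and}\quad a(S)c(S)=0\qquad\text{for every $k$-set $S$ of rank $k-2$.}
\end{equation}

For $R\in\N$, call the elements of $R$ \emph{rows} and the elements of $[n]\setminus R$ \emph{columns}. The \emph{exchange graph} $G_R$ joins a row $u$ to a column $v$ if $R-u\in\F$, $R+v\in\F$ and $R-u+v$ is crowded. In this case $R-u+v$ is dependent, so $u$ is not in the fundamental circuit of $v$ with respect to the basis $R$. Consequently, if every row in a set $U$ is joined to every column in a set $V$, then
\begin{equation}\label{rank}
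V\subset\cl(R-U),\qquad\text{and so $R-U+V$ has rank $k-|U|$.}
\end{equation}

Choose $R\in\N$ uniformly, and then choose rows $u_1,u_2,\dots$ and columns $v_1,v_2,\dots$ independently and uniformly. For a tuple $X$ of rows, let $d(X)$ be the proportion of columns joined to all of $X$. Define $d$ on tuples of columns in the same way. Write $U=(u_1,u_2)$ and $V=(v_1,v_2)$. We call $(U,V)$ a \emph{frame} if all four pairs $u_iv_j$ are edges. Let $z$ be the indicator that $u_1v_1$ is an edge, and $w$ the indicator that $(U,V)$ is a frame.

Toss a fair coin, and let $(p,q)$ be $(d(u_1),d(U))$ or $(d(v_1),d(V))$ accordingly. Then $0\le q\le p\le1$. For Tompkins's family $(p,q)$ is concentrated at $(\frac14,\frac1{16})$, so we put
\[
\xi=p-\tfrac14,\qquad \eta=q-\tfrac1{16}.
\]
Double counting gives
\begin{equation}\label{identities}
\E q=\E p^2,\quad \E pq=\E[z\,d(u_1)d(v_1)],\quad \E q^2=\E w,\quad 2\E pq^2=\E[w(d(u_1)+d(v_1))].
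\end{equation}
In particular, $\E\eta=\frac12\E\xi+\E\xi^2$.

If the four elements of a frame are distinct, then $S=R-U+V$ has rank $k-2$. We record the choice in \eqref{exclusive} by setting $s(U,V)=1$ if $c(S)=0$, and $s(U,V)=0$ otherwise. For frames with a repeated element we set $s=1$. For a fixed $R$ define
\[
K=\E\big[w\,(s\,d(U)+(1-s)\,d(V))\big].
\]
Let $J_1$ be the probability that $u_1,u_2,u_3$ are all joined to $v_1$ and $v_2$, that $s(U,V)=1$, and that $s((u_i,u_3),V)=0$ for some $i\le2$. Let $J_2$ be the probability that $v_1,v_2,v_3$ are all joined to $u_1$ and $u_2$, that $s(U,V)=0$, and that $s(U,(v_i,v_3))=1$ for some $i\le2$. Put $J=J_1+J_2$.

\begin{lemma}\label{counting}
We have $\ell(\F)-2\le\nu(H+o(1))$, where
\[
H=\E p-\frac19\,\E\Big[p\Big(1+2\log 4p+\frac83\xi\Big)\Big]
-\frac{256}{135}\,\E\Big[\frac4{15}q^2+\frac83pq^2+\frac{16}{15}K+J\Big].
\]
\end{lemma}

\begin{proof}
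In \eqref{start} we keep only the crowded sets and the sets of rank $k-2$. The two classes are disjoint by \eqref{exclusive}, and no other set makes a positive contribution. We will use $e^t\ge1+t$, in the manner of the logarithmic calculus of Li and Szegedy \cite{LS}, together with
\begin{equation}\label{tangent}
\frac1{1-t}\ge\frac1{1-t_0}\exp\Big(\frac{t-t_0}{1-t_0}\Big)\qquad(t,t_0<1).
\end{equation}

A crowded set $S$ equals $R-u+v$ for exactly $k(n-k)a(S)c(S)$ triples in which $uv$ is an edge of $G_R$. Put $X=1-c(S)$ and $Y=1-a(S)$. The contribution of the crowded sets is then
\[
\nu\,\E\Big[z\Big(1-\frac{XY}{(1-X)(1-Y)}\Big)\Big],\qquad\text{where } S=R-u_1+v_1.
\]
If $v\neq v_1$ is another neighbor of $u_1$, then $S+v\notin\F$, since otherwise there is a diamond with bottom $R-u_1$. Thus $X\ge d(u_1)-o(1)$, and dually $Y\ge d(v_1)-o(1)$. By \eqref{tangent},
\begin{align*}
\frac{XY}{(1-X)(1-Y)}&\ge\frac{16}9\,d(u_1)d(v_1)\exp\Big(\frac43\Big(d(u_1)+d(v_1)-\frac12\Big)\Big)-o(1)\\
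&\ge\frac19\Big(1+\log4d(u_1)+\log4d(v_1)+\frac43\Big(d(u_1)+d(v_1)-\frac12\Big)\Big)-o(1).
\end{align*}
Averaging gives the first two terms of $H$.

Now let $S$ have rank $k-2$. Let $a^*$ be the proportion of elements $e\in S$ such that $S-e$ has rank $k-2$ and is not in $\F$. Let $c^*$ be the proportion of elements $e\notin S$ such that $S+e$ has rank $k-1$ and is not in $\F$. Suppose that $S=R-U+V$ for a frame of $G_R$. Then $S-v_2\notin\F$, because this set lies below both $R-u_1+v_1$ and $R-u_2+v_1$, which lie below $R+v_1$. Dually, $S+u_2\notin\F$. It follows from \eqref{rank} that the frame is a possible outcome of the following experiment, in which all choices are uniform.
\begin{itemize}
\item Choose $v_2$ among the $ka^*$ elements counted by $a^*$, and then choose $v_1$ in the unique circuit of $S-v_2$.
\item Choose $u_2$ among the $(n-k)c^*$ elements counted by $c^*$, and then choose $u_1$ outside $\cl(S+u_2)$.
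\end{itemize}
For our frame, the circuit has at most $1+k(1-d(v_1))$ elements, and at most $1+(n-k)(1-d(u_1))$ elements lie outside the closure. The probabilities of the frames which give $S$ sum to at most $1$. Since $1-a(S)-c(S)\ge0$, the sets of rank $k-2$ contribute at most $-\nu\,\E[w^*Z]$ to \eqref{start}, where $w^*$ indicates a frame with distinct elements and
\[
Z=\frac{1-a(S)-c(S)}{a^*c^*\big(1-d(u_1)+\frac1{n-k}\big)\big(1-d(v_1)+\frac1k\big)}.
\]

Suppose that $s(U,V)=1$, so that $c(S)=0$. By \eqref{rank} we have $c^*\le1-d(U)+o(1)$. Moreover $1-a(S)=a^*+j$, where $j$ is the proportion of $e\in S$ such that $S-e$ has rank $k-3$ and is not in $\F$. As $a^*+j\le1$, we have $(a^*+j)/a^*\ge e^j$. Using \eqref{tangent} twice with $t_0=\frac14$ and once with $t_0=\frac1{16}$, and then $e^t\ge1+t$, we get
\[
Z\ge\frac{256}{135}\Big(\frac4{15}+\frac43\big(d(u_1)+d(v_1)\big)+\frac{16}{15}d(U)+j\Big)-o(1).
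\]
Let $u_3\notin U$ be a row joined to $v_1$ and $v_2$. Then $S-u_3$ has rank $k-3$. If $S-u_3\in\F$, then \eqref{exclusive} forces $s((u_1,u_3),V)=s((u_2,u_3),V)=1$. So every row $u_3\notin U$ which is counted in $J_1$ is also counted in $j$.

If $s(U,V)=0$, then $a(S)=0$. The dual argument gives the same bound with $d(V)$ in place of $d(U)$ and $J_2$ in place of $J_1$. Frames with a repeated element have probability $o(1)$, so averaging and using \eqref{identities} gives the last term of $H$.
\end{proof}

\section{Choosing between the outer levels}\label{choice}

Suppose that $G_R$ has edge density $x$. If $s$ is constant, then $K\ge x^6$ by convexity. In general $K$ can be smaller, because $s$ may select the smaller of $d(U)$ and $d(V)$ on each frame. The next lemma shows that $J$ makes up for this, apart from an error which measures how far the graph is from being quasirandom.

The lemma concerns a single bipartite graph. Let $t_{ij}$ be the probability that $i$ random rows are all joined to $j$ random columns, and put
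\[
\Sigma=t_{22}-x^4,\qquad \Sigma_1=t_{32}-x^6,\qquad \Sigma_2=t_{23}-x^6.
\]
By convexity $t_{ij}\ge x^{ij}$, so these three numbers are nonnegative.

\begin{lemma}\label{tie}
Let $s$ be any $\{0,1\}$-valued function on the frames of a bipartite graph which is symmetric in $u_1,u_2$ and in $v_1,v_2$. Then
\[
K+\frac{15}{16}J\ge x^6-5.13\,x^2\Sigma-\frac{15}{32}(\Sigma_1+\Sigma_2).
\]
\end{lemma}

\begin{proof}
We may assume that $x>0$. Let $f(U)$ be the mean of $s$ over the frames containing $U$, and let $f'(V)$ be the mean of $1-s$ over the frames containing $V$. Empty means are taken to be $0$. The statement is unchanged if we swap rows with columns and $s$ with $1-s$, and this swaps $f$ with $f'$. We have
\[
K-x^2t_{22}=\E\big[f\,d(U)^2(d(U)-x^2)\big]+\E\big[f'\,d(V)^2(d(V)-x^2)\big].
\]
Note that $d^2(d-x^2)\ge x^4(d-x^2)$ for all $d\ge0$. Also $\E d(U)\ge x^2$, and therefore $\Var d(U)\le\E(d(U)-x^2)^2\le\Sigma$. The same holds for $d(V)$. The Cauchy--Schwarz and AM--GM inequalities give
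\begin{align}
K&\ge x^6+x^2\Sigma-x^4\sqrt\Sigma\,\Big(\sqrt{\Var f}+\sqrt{\Var f'}\Big)\notag\\
&\ge x^6-\frac{27}5x^2\Sigma-\frac5{64}x^6(\Var f+\Var f').\label{cov}
\end{align}

It remains to bound the variances. Write $f_i=f(u_1,u_i)$ for $i=2,3$, and $d_3=d(u_1,u_2,u_3)$. As $f$ is a symmetric function of two independent variables, the Efron--Stein inequality \cite{ES} says that $\Var f\le\E(f_2-f_3)^2$. Since $x^6\le\frac32d_3^2+3(d_3-x^3)^2$ and $\E(d_3-x^3)^2\le\Sigma_1$, we obtain
\begin{equation}\label{poincare}
x^6\Var f\le\frac32D+3\Sigma_1,\qquad\text{where } D=\E\big[d_3^2(f_2-f_3)^2\big].
\end{equation}
The quantity $D$ is the integral of $(f_2-f_3)^2$ over the event that $u_1,u_2,u_3$ are all joined to $v_1$ and $v_2$. On this event write $s_i=s((u_1,u_i),V)$. Then
\[
(f_2-f_3)^2\le 1_{s_2\ne s_3}+(s_2-f_2)^2+(s_3-f_3)^2,
\]
because $s_2-f_2$ and $s_3-f_3$ have the same sign when $s_2=s_3$. It follows that
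\begin{align}
D&\le2J_1+2\,\E\big[w\,d(V)(s-f)^2\big]\notag\\
&\le2J_1+\frac83x^2\,\E\big[d(U)^2f(1-f)\big]+2\,\E\Big[d(V)^2\Big(d(V)-\frac43x^2\Big)_+\Big].\label{Dbound}
\end{align}

For $t\ge0$ we have
\[
t^2\Big(t-\frac43\Big)_+\le(t-1)^2\Big(t+\frac34\Big),\qquad t^2\Big(1-\frac98t\Big)_+\le2(t-1)^2.
\]
Indeed, for $t\ge\frac43$ the two sides of the first inequality differ by $(t-3)^2/12$. The second follows from $1-\frac98t\le\frac{81}{32}(1-t)^2$, since we may assume that $t\le\frac89$. Expanding the first inequality at $t=d(V)/x^2$ and using $\E d(V)\ge x^2$, we see that the last expectation in \eqref{Dbound} is at most $\Sigma_1-\frac54x^2\Sigma$.

For a fixed $U$, the pairs $V$ with $s(U,V)=0$ form a graph, possibly with loops, of density $m=1-f(U)$ on the common neighborhood of $U$. Its triangle density is at most $m^{3/2}$, and $m-m^{3/2}\ge m(1-m)/2$. Hence $J_2\ge\frac12\E[d(U)^3f(1-f)]$. Together with the second inequality above, this gives
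\[
x^2\,\E\big[d(U)^2f(1-f)\big]\le\frac98\E\big[d(U)^3f(1-f)\big]+\frac14\E\Big[d(U)^2\Big(x^2-\frac98d(U)\Big)_+\Big]\le\frac94J_2+\frac12x^2\Sigma.
\]
Therefore $D\le2J_1+6J_2+2\Sigma_1-\frac76x^2\Sigma$. Substituting in \eqref{poincare} and adding the symmetric bound for $f'$, we find that
\[
x^6(\Var f+\Var f')\le12J+6(\Sigma_1+\Sigma_2)-\frac72x^2\Sigma.
\]
The lemma now follows from \eqref{cov}, since $\frac{27}5-\frac{35}{128}<5.13$.
\end{proof}

We now average over the exchange graphs.

\begin{corollary}\label{tieaverage}
We have
\[
\E\Big[K+\frac{15}{16}J\Big]\ge\frac1{4^6}+\frac6{4^5}\E\xi-0.36\,\E\Big[\eta^2+\frac{\xi^2}8\Big]-\frac{15}{16}\,\E\Big[\eta^3+\frac{3\eta^2}{16}+\frac{3\xi^2}{256}\Big].
\]
\end{corollary}

\begin{proof}
The left side of Lemma \ref{tie} is nonnegative, so we may multiply the right side by $\min(1,0.07/x^2)$. This gives
\[
K+\frac{15}{16}J\ge\min(x^6,\,0.07x^4)-0.36\,\Sigma-\frac{15}{32}(\Sigma_1+\Sigma_2).
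\]
The tangent to $x^6$ at $\frac14$ is $6x/4^5-5/4^6$. It also lies below $0.07x^4$. Indeed, the difference is smallest at the point $x_*<0.276$ where $0.28x_*^3=6/4^5$, and there it equals $(5-18x_*)/4^6>0$. We replace the minimum by this tangent. In $\Sigma,\Sigma_1,\Sigma_2$ we replace $x^4$ and $x^6$ by their tangents at $\frac14$, which only weakens the bound. The averages of $x$, $t_{22}$ and $t_{32}+t_{23}$ over $R$ are $\E p$, $\E q^2$ and $2\E q^3$. Finally, $\E\eta=\frac12\E\xi+\E\xi^2$ gives
\begin{equation}\label{moments}
\E q^2=\frac1{4^4}+\frac{\E\xi}{16}+\E\Big[\eta^2+\frac{\xi^2}8\Big],\qquad
\E q^3=\frac1{4^6}+\frac{6\,\E\xi}{4^5}+\E\Big[\eta^3+\frac{3\eta^2}{16}+\frac{3\xi^2}{256}\Big],
\end{equation}
and the corollary follows.
\end{proof}

\section{The number of missing sets and the number of points on a line}\label{matroid}

Let $G_R^*$ join $u$ to $v$ when $R-u+v$ is dependent, and let $G_R^{**}$ join them when $R-u+v\in\F$. Then $G_R\subset G_R^*\subset G_R^{**}$. We define $d^*,p^*,q^*$ and $d^{**},p^{**}$ from these graphs as before, and we put
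\[
\rho=\E(p^{**}-p)\ge0,\qquad L=\sum_{j=1}^\infty\frac{j\,4^{1-j}}{1-4^{-j}}=2.1476\ldots
\]

\begin{lemma}\label{entropy}
We have
\[
\log\frac\Delta\nu\ge L\,\E\xi+\E\Big[2\xi^2+\frac{\eta^2}2\Big]+\rho-o(1).
\]
\end{lemma}

\begin{proof}
List the elements of a uniformly random $R\in\N$ in a uniformly random order. The entropy of the list is $\log(\nu\,n(n-1)\cdots(n-k+1))$. Let $U_j$ be the set of its last $j$ entries. The $j$th entry from the end lies outside the closure of the preceding entries, which is $\cl(R-U_j)$. By \eqref{rank}, at most $j+(n-k)(1-d(U_j))$ elements lie outside this closure. For the last entry there are exactly $1+(n-k)(1-d^{**}(U_1))$ possibilities. With $\theta_j=(n-k)/(n-k+j)$, the chain rule for entropy gives
\[
\log\frac1\nu\ge\theta_1\E\big[d^{**}(U_1)-d(U_1)\big]+\sum_{j=1}^k\E\big[-\log(1-\theta_j\,d(U_j))\big].
\]
All the terms are nonnegative. We keep a fixed number of them and use
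\[
-\log(1-t)\ge-\log(1-t_0)+\frac{t-t_0}{1-t_0}+\frac{(t-t_0)^2}2\qquad(0\le t,t_0<1)
\]
with $t_0=4^{-j}$. At a cost of $o(1)$, we may then replace $\theta_j$ by $1$ and $U_j$ by $j$ independent rows. We average the result with the corresponding inequality for columns, which comes from the dual matroid.

The quadratic terms for $j=1,2$ give $\frac12\E[\xi^2+\eta^2]$. For the linear terms, note that $\E d(u_1,\dots,u_j)=\E d(v_1)^j$ and
\[
p^j\ge4^{-j}+j\,4^{1-j}\xi+(j-1)4^{2-j}\xi^2.
\]
The cases $j=2,3$ give at least a further $\frac32\E\xi^2$. The series for $\log\Delta$ and for $L$ converge, so the lemma follows when we let the number of terms kept tend to infinity slowly.
\end{proof}

Next we use the fact that a rank $2$ matroid cannot have strictly between five and six points. The following lemma is a variant of the inequality behind Bollob\'as's piecewise linear bound on the number of triangles in a graph \cite{Bo}. Put
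\[
\Psi(t)=\min(32t^2,\,3t),\qquad \varphi(y)=y-\tfrac15+\Psi\big((y-\tfrac15)_-\big).
\]

\begin{lemma}\label{parts}
Let $\Gamma'$ be a nonempty set of edges of a complete multipartite graph $\Gamma$. For a vertex $v$, let $y(v)$ be the proportion of vertices which lie in the part of $v$. Let $\mu(v)$ be the proportion of vertices which are joined to $v$ in $\Gamma$ but not in $\Gamma'$. If $v$ is a random end of a random edge of $\Gamma'$, then $\E[\varphi(y(v))+7\mu(v)]\ge0$.
\end{lemma}

\begin{proof}
Let $\E_\Gamma$ refer to a uniformly random directed edge $(v,v')$ of $\Gamma$. Let $g(v)$ be the proportion of the edges at $v$ which lie in $\Gamma'$, and let $\beta=\E_\Gamma g(v)$. Then $\E\psi=\E_\Gamma[g\psi]/\beta$ for every function $\psi$ of $v$.

The adjacency matrix of $\Gamma$ has only one positive eigenvalue, and hence so does the random walk on $\Gamma$. Thus the covariance of $g(v)$ and $g(v')$ is at most $0$, and $g(v)+g(v')$ has variance at most $2\Var g$. Its covariance with the indicator of $\Gamma'$ is $2\Var g$. By Cauchy--Schwarz, $2\Var g\le\beta(1-\beta)$, and so
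\begin{equation}\label{escape}
\E[1-g]=\frac{\beta(1-\beta)-\Var g}\beta\ge\frac{1-\beta}2.
\end{equation}
Note also that $\varphi\ge-\frac1{128}$ everywhere. Let $y_1,y_2,\dots$ be the relative sizes of the parts.

Suppose first that all $y_i\le\frac45$. We claim that $\E_\Gamma\varphi\ge0$, that is, that $\sum_i\tau(y_i)\ge0$ for $\tau(y)=y(1-y)\varphi(y)$. Call a part \emph{large} if $y_i\ge\frac1{10}$, and let $m$ be the number of large parts. For $y<\frac1{10}$ we have $\varphi(y)>\frac15$, so $\tau(y)\ge0.16y$. For a large part we have
\[
\tau(y)\ge0.16\big(y-\tfrac15\big)\qquad\text{and}\qquad\tau(y)\ge0.096\big(\tfrac16-y\big).
\]
The first bound holds because $y(1-y)-0.16$ has the sign of $y-\frac15$. The second is clear for $y\ge\frac15$. For smaller $y$, write $t=\frac15-y$. If $\frac16\le y\le\frac15$, then $y(1-y)\le0.16$ and $\varphi(y)-\frac35(\frac16-y)=32(t-\frac1{40})^2\ge0$. If $\frac1{10}\le y\le\frac16$, then $y(1-y)\ge0.09$ and $\varphi(y)=\min(t(32t-1),2t)\ge\frac{16}{15}(\frac16-y)$. Summing over the parts, we get
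\[
\sum_i\tau(y_i)\ge\max\Big(0.16\Big(1-\frac m5\Big),\ 0.096\Big(\frac m6-1\Big)\Big)\ge0,
\]
since $m$ is an integer. This proves the claim.

As $\varphi\le\frac35$ on $[0,\frac45]$, the claim gives $\E\varphi\ge-0.6(1-\beta)/\beta$. Since $\mu=(1-y)(1-g)$, inequality \eqref{escape} gives $7\E\mu\ge0.7(1-\beta)$. This is enough if $\beta\ge\frac67$. For smaller $\beta$ we have $7\E\mu>\frac1{128}$, which is also enough.

Now suppose that $y_1>\frac45$, and let $\alpha$ be the probability that a random end of an edge of $\Gamma'$ lies in the first part. If $\alpha\ge\frac1{64}$, then $\E\varphi\ge0.6\alpha-\frac1{128}>0$. So assume that $\alpha<\frac1{64}$. A random end of an edge of $\Gamma$ lies outside the first part with probability at most $1/(1+y_1)<\frac59$. Hence $\beta(1-\alpha)<\frac59$ and $\beta<0.6$. By \eqref{escape}, $\E\mu\ge\frac45(0.2-\alpha)>\frac1{128}$.
\end{proof}

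\begin{corollary}\label{integrality}
Let $\omega=\xi-\frac45\eta$. Then
\[
-\frac9{16}\E\xi\le\E\Big[\Psi(\omega_-)+\frac{17}{15}\eta^2\Big]+10.6\,\rho+o(1).
\]
\end{corollary}

\begin{proof}
Regard $\omega=p-\frac15-\frac45q$ as a function of $(p,q)$, and put $\Theta(p,q)=(1-q)\omega+\Psi(\omega_-)$. Condition on $u_1\ne u_2$ and on the set $T=R-u_1-u_2$. The contraction $M/T$ has rank $2$, so its bases form a complete multipartite graph $\Gamma$ on its non-loop elements. The pair $u_1u_2$ is uniformly distributed on the set $\Gamma'$ of those edges which complete $T$ to a missing set. If $\lambda$ is the proportion of loops in $M/T$, then, up to errors $o(1)$,
\[
d^*(U)=\lambda,\qquad d^*(u_1)=\lambda+(1-\lambda)y(u_2),\qquad d^{**}(u_1)-d^*(u_1)=(1-\lambda)\mu(u_2).
\]
Multiply the inequality of Lemma \ref{parts} by $(1-\lambda)^2$ and use $(1-\lambda)^2\Psi(t)\le\Psi((1-\lambda)t)$. Averaging over $T$, and doing the same in the dual matroid, we obtain
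\[
\E\Theta(p^*,q^*)+7\,\E(p^{**}-p^*)\ge-o(1).
\]
The function $\Psi$ is increasing, with slope at most $6$. On the triangle $0\le q\le p\le1$ we have $\omega\ge-\frac15(1-q)$. It follows that $\Theta$ increases at rate at most $1$ in $p$ and at most $4.8$ in $q$ on this triangle. Also $\E(q^*-q)=\E(p^{*2}-p^2)\le2\,\E(p^*-p)$. Hence $\E\Theta(p,q)\ge-10.6\rho-o(1)$. To finish, observe that
\[
\E[(1-q)\omega]=\frac9{16}\E\xi+\E\Big[-\frac34\xi^2-\xi\eta+\frac45\eta^2\Big]\le\frac9{16}\E\xi+\frac{17}{15}\E\eta^2.\qedhere
\]
\end{proof}

\section{The LYM-type inequality and the main theorem}

When the estimates above are combined, the terms linear in $\E\xi$ cancel. The next lemma handles what is left.

\begin{lemma}\label{pointwise}
Let $-\frac1{16}\le\eta\le\frac3{16}+\xi$ and $\omega=\xi-\frac45\eta$. Put $b=0.87$ if $\xi<0$, and $b=0.66$ if $\xi\ge0$. Then
\[
\Phi:=b\,\xi^2-\xi\eta+(0.77+5.057\xi-1.897\eta)\eta^2-0.02\,\Psi(\omega_-)\ge0.
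\]
\end{lemma}

\begin{proof}
From $\Psi(\omega_-)\le32\omega^2$ we get
\begin{equation}\label{quadratic}
\Phi\ge(b-0.64)\xi^2+0.024\,\xi\eta+(0.36+5.057\xi-1.897\eta)\eta^2.
\end{equation}
Let $\xi\ge0$. If $\eta\ge0$, then all three terms are nonnegative, because $1.897\cdot\frac3{16}<0.36$. If $\eta<0$, then the right side is at least $0.02\xi^2+0.024\xi\eta+0.36\eta^2\ge0$.

Next let $\xi<0$ and $\eta\le0.08$. As a quadratic in $\xi$, the right side of \eqref{quadratic} has discriminant
\[
\eta^2\big((0.024+5.057\eta)^2-0.92(0.36-1.897\eta)\big)\le\eta^2(0.184-0.191)\le0.
\]

Finally let $\xi<0$ and $0.08\le\eta\le\frac3{16}$. Now we use $\Psi(\omega_-)\le3(\frac45\eta-\xi)$, which gives
\[
\Phi\ge0.87\xi^2+B\xi+C\ge C-\frac{B^2}{3.48},
\]
where $B=0.06-\eta+5.057\eta^2$ and $C=\eta(0.77\eta-1.897\eta^2-0.048)$. In this range $B$ is positive and convex, and $C$ is increasing. For $\eta\le0.12$ we have $B\le0.013$ and $C\ge0.0001$. For $\eta\ge0.12$ we have $B\le0.051$ and $C\ge0.002$. In both cases $\Phi>0$.
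\end{proof}

\begin{proof}[Proof of Theorem \ref{lym}]
We expand the quantity $H$ of Lemma \ref{counting} around $\xi=\eta=0$. The second derivative of $p\log4p$ is decreasing, and hence so is the ratio $(p\log4p-\xi)/\xi^2$. This ratio tends to $2$ at $p=\frac14$ and exceeds $1.1$ at $p=1$. Thus
\begin{equation}\label{levelone}
\frac19\,p\Big(1+2\log4p+\frac83\xi\Big)\ge\frac1{36}+\frac{11}{27}\xi+b_1\xi^2,
\end{equation}
where $b_1=\frac{20}{27}$ for $\xi<0$ and $b_1=0.54$ for $\xi\ge0$.

On an edge we have $16\,d(u_1)d(v_1)\ge1+\log4d(u_1)+\log4d(v_1)$. By \eqref{identities} this gives $\E pq\ge\frac1{16}\E[p+2p\log4p]\ge\frac1{64}+\frac3{16}\E\xi$. In other words,
\[
\Pi:=\E pq-\frac1{64}-\frac3{16}\E\xi=\E\Big[\xi\eta+\frac{\xi^2}4\Big]\ge0.
\]
Since $q^2=\eta^2+\frac q8-\frac1{256}$, it follows that
\begin{equation}\label{pendant}
\E pq^2\ge\frac1{4^5}+\frac5{4^4}\E\xi+\E\Big[\Big(\frac14+\xi\Big)\eta^2\Big].
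\end{equation}
Insert \eqref{moments}, \eqref{levelone}, \eqref{pendant} and Corollary \ref{tieaverage} into $H$, and add the nonnegative quantity $\Pi$. The constant term is $\frac14-\frac1{36}-\frac1{135}=h$, and the coefficient of $\E\xi$ is $1-\frac{11}{27}-\frac{32}{225}=\frac{304}{675}$. We obtain
\[
H\le h+\frac{304}{675}\E\xi-\E\Phi_1,
\]
where
\[
\Phi_1=\Big(b_1-\frac14\Big)\xi^2-\xi\eta+\frac{256}{135}\left[\Big(\frac4{15}-0.384\Big)\Big(\eta^2+\frac{\xi^2}8\Big)+\frac83\Big(\frac14+\xi\Big)\eta^2-\eta^3-\frac{3\eta^2}{16}-\frac{3\xi^2}{256}\right].
\]

Write $\frac{304}{675}=hL-\frac9{16}\gamma$. Since $2.147<L<2.148$, we have $0<\gamma<0.02$. We bound $hL\,\E\xi$ by Lemma \ref{entropy}, and $-\frac9{16}\gamma\,\E\xi$ by Corollary \ref{integrality}. As $0.02\cdot10.6<h$, the terms containing $\rho$ have a nonpositive sum. Hence
\[
H\le h\Big(1+\log\frac\Delta\nu\Big)-\E\Phi_2+o(1),
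\]
where
\[
\Phi_2=\Phi_1+h\Big(2\xi^2+\frac{\eta^2}2\Big)-0.02\Big(\Psi(\omega_-)+\frac{17}{15}\eta^2\Big).
\]
Collecting terms,
\begin{multline*}
\Phi_2=(b_1+0.12959\ldots)\,\xi^2-\xi\eta\\
+\big(0.77088\ldots+(5.05679\ldots)\,\xi-(1.89629\ldots)\,\eta\big)\eta^2-0.02\,\Psi(\omega_-).
\end{multline*}
Because $0\le q\le p\le1$, we have $\xi\le\frac34$ and $-\frac1{16}\le\eta\le\frac3{16}+\xi$. In this range $\Phi_2\ge\Phi$, and $\Phi\ge0$ by Lemma \ref{pointwise}. Lemma \ref{counting} and the inequality $1+\log t\le t$ now give
\[
\ell(\F)-2\le h\nu\Big(1+\log\frac\Delta\nu\Big)+o(1)\le h\Delta+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\F$ be a matroidal diamond-free family on the levels $k-1,k,k+1$. If $k<n/4$ or $k>3n/4$, then $|\F|=o\big(\binom n{\lfloor n/2\rfloor}\big)$. Otherwise the upper bound follows from Theorem \ref{lym}, since $|\F|\le\ell(\F)\binom n{\lfloor n/2\rfloor}$.

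For the lower bound, take the family of Theorem \ref{lower}. For large $n$ it has a missing set, because its LYM sum exceeds $2$. Thus the labels span $\mathbb F_4^k$, and the missing sets are exactly the bases of the matroid which they represent. So the family is matroidal.
\end{proof}

\end{document}
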